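\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\title{The possible values of the positive $\ell$-degree Tur\'an density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{minimum positive $\ell$-degree} of an $r$-graph is the smallest degree of an $\ell$-set that lies in a hyperedge. Maximizing it over the $r$-graphs that avoid a family $\F$, and normalizing, gives the density $\gamma_\ell^+(\F)$. We determine all values of this density whenever $\ell\geq 3$ and $r-\ell$ is at least an absolute constant: they are $0$ and all real numbers from $(r-\ell)!/r^{r-\ell}$ to $1$. This solves the analogue of Erd\H os's jump problem for these parameters. The proof combines a random hypergraph that forces equal part sizes with a system of degree conditions that can be approximated, but never exceeded, by a finite hypergraph.
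\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is an $r$-uniform hypergraph. The \emph{Tur\'an density} $\pi(\F)$ of a family $\F$ of $r$-graphs is the limit of the largest edge density of an $n$-vertex $r$-graph containing no member of $\F$. Families may be infinite. A number $\alpha\in[0,1)$ is a \emph{jump} for a notion of density if some interval $(\alpha,\alpha+\varepsilon)$ contains the density of no family. A theorem of Erd\H os~\cite{Er} shows that no Tur\'an density lies strictly between $0$ and $r!/r^r$, and Erd\H os conjectured that every $\alpha$ is a jump. Frankl and R\"odl~\cite{FR} disproved this for $r\geq3$. Recently Liu and Pikhurko~\cite{LP} found intervals of Tur\'an densities, and the work of Li and Liu~\cite{LL} shows that for $r\geq 4$ Tur\'an densities are dense in $[r!/r^r,1]$.

The \emph{degree} of a vertex set is the number of hyperedges that contain it. One may maximize the minimum degree of an $\ell$-set in place of the number of hyperedges. The resulting density has no jumps at all when $2\leq\ell<r$. This is due to Mubayi and Zhao~\cite{MZ} for $\ell=r-1$ and to Lo and Markstr\"om~\cite{LM} in general.

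Balogh, Lemons and Palmer~\cite{BLP} proposed a notion of minimum degree that ignores sets of degree zero. Its Tur\'an problem was introduced by Halfpap, Lemons and Palmer~\cite{HLP} for $\ell=r-1$ and by Pikhurko~\cite{Pi} for all $\ell$.

\begin{defn}
A vertex set is \emph{covered} in an $r$-graph $\h$ if it lies in a hyperedge. The \emph{minimum positive $\ell$-degree} $\delta_\ell^+(\h)$ is the smallest degree of a covered $\ell$-set, and is $0$ if $\h$ has no hyperedges.
\end{defn}

\begin{defn}
Let $\mathrm{co^+ex}_\ell(n,\F)$ be the maximum of $\delta^+_\ell(\h)$ over all $\F$-free $n$-vertex $r$-graphs $\h$. The \emph{positive $\ell$-degree Tur\'an density} of $\F$ is
\[
\gamma_\ell^+(\F)=\lim_{n\to\infty}\mathrm{co^+ex}_\ell(n,\F)\Big/\binom{n-\ell}{r-\ell}.
\]
\end{defn}

Pikhurko~\cite{Pi} proved that the limit exists for every family, and noted that $\gamma_1^+=\pi$.

The problem of finding the jumps and the possible values of $\gamma_\ell^+$ has been studied for $\ell=r-1$. Halfpap, Lemons and Palmer~\cite{HLP} showed that no value lies in $(0,1/r)$. Balogh, Halfpap, Lidick\'y and Palmer~\cite{BHLP} found a second gap $(1/r,2/(2r-1))$, as well as infinitely many values for $r=3$. For $2\leq \ell\leq r-2$ we know of no earlier example of a non-jump.

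The results on ordinary minimum degree do not carry over. Every subhypergraph of an $\F$-free construction is again $\F$-free. By leaving some $\ell$-sets uncovered, it may have a far larger minimum positive degree than the construction itself. So all subhypergraphs must be controlled at once.

Our main result determines every value of $\gamma^+_\ell$ for all but a bounded number of choices of $\ell$ in each uniformity.

\begin{thm}\label{main}
There is an absolute constant $j_0$ such that the following holds. If $\ell\geq 3$ and $r\geq \ell+j_0$, then
\[
\{\gamma_\ell^+(\F):\F\text{ is a family of $r$-graphs}\}=\{0\}\cup\left[\frac{(r-\ell)!}{r^{r-\ell}},\,1\right].
\]
In particular, $\alpha\in[0,1)$ is a jump for $\gamma_\ell^+$ if and only if $\alpha<(r-\ell)!/r^{r-\ell}$.
\end{thm}

In Section~\ref{finite} we deduce that the values of finite families are dense in the same interval. Some lower bound on $r-\ell$ is necessary, because of the second gap found in~\cite{BHLP}. Our constant $j_0$ is large and we make no attempt to optimize it. The proof says nothing about small $r-\ell$, and it does not cover $\ell=2$. It would be interesting to know whether $r-\ell\geq2$ is enough.

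\section{Proof of Theorem~\ref{main}}

Throughout we write
\[
j=r-\ell\qquad\text{and}\qquad\beta=j!/r^j.
\]
We begin with the easy part of the theorem.

\begin{prop}\label{gap}
The numbers $0$, $\beta$ and $1$ are values of $\gamma_\ell^+$, and no value lies in $(0,\beta)$.
\end{prop}

\begin{proof}
Suppose that $\gamma^+_\ell(\F)>0$. An $n$-vertex $r$-graph with $\delta_\ell^+\geq\gamma n^j/j!>0$ has at least $\gamma^{r/j}n^r/r!$ hyperedges~\cite[Lemma~2]{Pi}. By the theorem of Erd\H os~\cite{Er}, for large $n$ it contains any fixed $r$-partite $r$-graph. Hence all $r$-partite $r$-graphs are $\F$-free, and the balanced complete ones give $\gamma_\ell^+(\F)\geq\beta$.

In an $r$-partite $r$-graph, remove from a hyperedge its vertices in the $j$ smallest parts. The remaining $\ell$-set has degree at most $(n/r)^j$. So forbidding all $r$-graphs that are not $r$-partite gives the value $\beta$. Forbidding a single hyperedge gives $0$, and forbidding nothing gives $1$.
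\end{proof}

It remains to realize each $\alpha\in(\beta,1)$. We will blow up a random $r$-graph $\G$ whose $\ell$-degrees are very close to the required value. Any subhypergraph of the blow-up that beats $\alpha$ will have to use all parts almost equally. The use of sparse random hypergraphs to control all weightings goes back to Frankl and R\"odl~\cite{FR}.

To reach $\alpha$ exactly, we keep only a fraction $\theta$ of the blow-up of a few hyperedges of $\G$. The next lemma does this in a way that no choice of vertices can evade. As in the construction of Mubayi and Zhao~\cite{MZ}, the bound comes from adding up overlapping neighborhoods.

\begin{lemma}\label{tests}
Let $2/5\leq\theta\leq1/2$. There are sets $T_1(x),\dots,T_{31}(x)\subseteq[0,1)$ for $x\in[0,1)$, each a union of at most $12$ intervals and of measure at least $\theta$, with the following property. No two finitely supported probability measures $\nu_1,\nu_2$ on $[0,1)$ satisfy
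\[
\nu_2(T_i(x_1))>\theta\quad\text{and}\quad\nu_1(T_i(x_2))>\theta
\]
for all $i\in[31]$, all $x_1$ in the support of $\nu_1$ and all $x_2$ in the support of $\nu_2$.
\end{lemma}

\begin{proof}
A \emph{test} is a union of at most $12$ intervals in $[0,1)$ that has measure at least $\theta$. A probability measure $\nu$ \emph{passes} a test $T$ if $\nu(T)>\theta$.

Let $s\in\{3,4\}$ and $b\in[0,1]$, and put $b'=(b+2-s\theta)/2\in[0,1]$. The function
\[
g=2+\one_{[0,b)}-2\cdot\one_{[0,b')}
\]
on $[0,1)$ takes values in $\{0,1,2,3\}$ and has integral $s\theta$. Partition $[0,1)$ into at most three intervals on which $g$ is constant, and cut each into $s$ equal pieces. Where $g=t$, put the $a$th piece into the sets numbered $a,\dots,a+t-1$ modulo $s$. This writes $g$ as the sum of the indicators of $s$ tests. If $\nu$ passes them all, then $\int g\,d\nu>s\theta$, and therefore
\begin{equation}\label{step}
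\nu([0,b))\leq b\quad\text{implies}\quad\nu([0,b'))\leq b'.
\end{equation}

The interval $[2-4\theta,2-3\theta]\subseteq[0,1]$ contains $\theta$ and is the union of its images under the two maps $b\mapsto b'$. So for every $m$, some composition of $m$ of these maps sends a point of this interval to $\theta$. The same composition sends $0$ to a number $b\in[\theta-2^{-m},\theta]$. By~\eqref{step}, there are at most $4m$ tests such that every $\nu$ passing them has $\nu([0,b))\leq\theta$. If $I\subseteq[1/2,1)$ is an interval of length $2^{-m}$, then $[0,b)\cup I$ is a test, and passing it as well forces $\nu(I)>0$.

As $\sum_{n\geq1}n2^{-n-2}=1/2$, we can choose pairwise disjoint intervals $I_{n,a}\subseteq[1/2,1)$ of length $2^{-n-2}$, for all $n\geq1$ and $a\in[n]$. Taking $m=n+2$ above gives a family $\T_n$ of at most $5n+8$ tests such that every measure passing them gives positive mass to each of $I_{n,1},\dots,I_{n,n}$.

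For every $x$, let $T_1(x),\dots,T_{13}(x)$ list $\T_1$. Since $|\T_{n+1}|\leq18n$, we may split $\T_{n+1}$ into $n$ lists of at most $18$ tests. For $x\in I_{n,a}$, let $T_{14}(x),\dots,T_{31}(x)$ be the $a$th list. Fill all unused places with $[0,\theta)$.

Suppose that $\nu_1,\nu_2$ satisfy the inequalities in the statement. Both pass $\T_1$. If both pass $\T_n$, then both supports meet every $I_{n,a}$, so both pass $\T_{n+1}$. Thus the supports meet infinitely many disjoint intervals, a contradiction.
\end{proof}

From now on fix $\alpha\in(\beta,1)$ and put
\[
M=\frac r{1-\alpha},\qquad N=8\lceil M^{30}\rceil,\qquad d=\lceil\sqrt j\,\rceil,\qquad\Delta=\frac{\alpha N^j}{j!},\qquad\tau=\alpha N^{-50}.
\]
All estimates below hold once $j$, and hence $r$, exceeds an absolute constant. We have $r^{30}\leq N\leq M^{31}$ and
\begin{equation}\label{beta}
\beta\leq r^{-1000d}.
\end{equation}
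Indeed, if $j\leq\sqrt r$, then $\beta\leq(j/r)^j\leq r^{-j/2}$. Otherwise $\beta\leq j!/j^j\leq2^{1-j}$, while $r^{1000d}\leq j^{2000d}$. Also put
\[
\kappa=\frac{j!}{N^j}\binom{N-\ell}{j},\qquad p_0=(1+N^{-40})\frac\alpha\kappa,\qquad p=(1+N^{-20})p_0.
\]
As $1-r^2/N\leq\kappa\leq1$, we have
\begin{equation}\label{pbound}
\alpha\leq p\leq\alpha(1+2r^2/N)<1.
\end{equation}

We call the elements of $[N]$ \emph{classes}. For $w\in\mathbb R^N$ and $A\subseteq[N]$, write $w(A)=\sum_{v\in A}w_v$ and $w_A=\prod_{v\in A}w_v$. The next lemma supplies the $\ell$-sets whose degrees will be adjusted. It is the only place where we need $\ell\geq3$.

\begin{lemma}\label{marks}
There is a family $\Ss$ of at most $N^4$ $\ell$-subsets of $[N]$, in which each member $S$ has a \emph{mark} $(c,c',i)$ with $c\in S$, $c'\in[N]\setminus S$ and $i\in[31]$, such that the following hold.
\begin{enumerate}
\item[(S1)] If $S$ has mark $(c,c',i)$, then no other member of $\Ss$ is contained in $S\cup\{c'\}$.
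\item[(S2)] If $|A|\in\{\ell,\ell+1\}$, then at most half of the $r$-sets containing $A$ contain a member of $\Ss$ that is not a subset of $A$.
\item[(S3)] Let $\xi\in\mathbb R^N$ have sum $0$ and largest entry $D$. Then there are classes $c_1\neq c_2$ such that each of the marks $(c_1,c_2,i)$ and $(c_2,c_1,i)$, $i\in[31]$, belongs to some $S\in\Ss$ with $\xi(S)\geq D/10$.
\end{enumerate}
\end{lemma}

For a non-negative vector $w$, a set $A\subseteq[N]$ with $|A|\geq\ell$ and an $r$-set $f\subseteq[N]$, define
\[
a_f(A,w)=\mathbb E_S\big[\one_{S\subseteq f}\;j!\,w_{f\setminus S}\big],
\]
where $S$ is a uniformly random $\ell$-subset of $A$. We identify an $r$-graph with its set of hyperedges.

\begin{lemma}\label{pattern}
There is an $r$-graph $\G$ on $[N]$ with the following properties.
\begin{enumerate}
\item[(G1)] Each $S\in\Ss$ has degree $\lfloor\Delta\rfloor+6$. If its mark is $(c,c',i)$, then ten hyperedges are designated as the \emph{tuning hyperedges} of $S$. They contain $S\cup\{c'\}$ and no other member of $\Ss$.
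\item[(G2)] Each $\ell$-set outside $\Ss$ lies in at least $\Delta$ hyperedges that are not tuning hyperedges.
\item[(G3)] Each $\ell$-set has degree $(1\pm N^{-19})\Delta$, and each $(\ell+1)$-set has degree $(1\pm N^{-19})j\Delta/(N-\ell)$.
\item[(G4)] If $\alpha<\sqrt\beta$, then $|e\setminus f|\geq d$ for all distinct $e,f\in\G$.
\item[(G5)] For every probability vector $w$ and every $A\subseteq[N]$ with $|A|\in\{\ell,r\}$,
\[
\sum_{f\in\G}\min\{a_f(A,w),\tau\}\leq p\sum_{f\in\binom{[N]}r}a_f(A,w)+\alpha N^{-20}.
\]
\end{enumerate}
\end{lemma}

Lemmas~\ref{marks} and~\ref{pattern} are proved by random choice in the Appendix. We now show that a weighted subhypergraph of $\G$ can beat $\alpha$ only if its weights are almost uniform. We use Maclaurin's inequality: if $E_t$ is the average product of a $t$-subset of some non-negative numbers, then $E_t^{1/t}$ is non-increasing in $t$.

\begin{lemma}\label{rigid}
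Let $\G'\subseteq\G$ be non-empty, and let $w$ be a probability vector with $w_f>0$ for all $f\in\G'$. Suppose that every $\ell$-set $S$ covered in $\G'$ satisfies
\begin{equation}\label{beat}
\sum_{S\subseteq f\in\G'}j!\,w_{f\setminus S}>\alpha.
\end{equation}
Then $|w_v-1/N|\leq N^{-9}$ for all $v\in[N]$.
\end{lemma}

\begin{proof}
Choose $e\in\G'$ with $w_e$ as large as possible. Then
\begin{equation}\label{heaviest}
w_{f\setminus S}\leq w_{e\setminus S}\qquad\text{whenever }f\in\G'\text{ and }S\subseteq e\cap f.
\end{equation}
Put $\sigma=\sum_vw_v^2$. For an $\ell$-set $S$, let $\varphi(S)$ be the sum of $j!\,w_{f\setminus S}$ over all $r$-sets $f\supseteq S$. This is the probability that $j$ independent samples from $w$ are distinct and avoid $S$. Hence $\varphi(S)\leq1-\sigma$, and~\eqref{beat} gives $\sigma<1-\alpha=r/M$.

\begin{claim}\label{spread}
We have $\sigma\leq N^{-2/3}$.
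\end{claim}

\begin{proof}
Suppose that $\sigma>N^{-2/3}$. Put $y=1-w(e)$, $z=(1-y)^j$ and $a_f=a_f(e,w)$. With $S$ a random $\ell$-subset of $e$, let
\[
b_f=\mathbb E_S\big[\one_{S\subseteq f}\min\{j!\,w_{f\setminus S},\alpha\}\big]\leq a_f.
\]
By~\eqref{beat} we have $\alpha\leq\sum_{f\in\G'}b_f$. Together with (G5) this gives
\begin{equation}\label{master}
\alpha\leq\sum_{f\in\G',\ b_f>\tau}b_f+p\sum_{f\in\binom{[N]}r}a_f+\alpha N^{-20}.
\end{equation}
The second sum is $\mathbb E_S\varphi(S)\leq1-\sigma$. By~\eqref{pbound} and $r^2/N\leq N^{-14/15}$, the first sum must therefore exceed $\alpha/N$.

By~\eqref{heaviest} and Maclaurin's inequality, $b_f\leq a_e\leq\beta z$ for all $f\in\G'$. As some $b_f$ exceeds $\tau$, we get $z>N^{-50}$, and so $jy\leq50\ln N$. Also $(1-y)^2\leq r\sigma\leq r^2/M$. If $M>r^3$, this would give $z\leq M^{-j/6}\leq N^{-50}$. Thus $M\leq r^3$ and $N\leq r^{93}$.

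Let $f$ be an $r$-set with $|e\setminus f|=i$, where $1\leq i\leq j$; for larger $i$ we have $a_f=0$. The probability that $S\subseteq f$ is at most $(j/r)^i$. Given this event, $f\setminus S$ consists of $f\setminus e$ and a uniformly random $(j-i)$-subset of $e\cap f$. Hence
\[
b_f\leq\alpha\Big(\frac jr\Big)^i\qquad\text{and}\qquad a_f\leq\Big(\frac jr\Big)^ij!\Big(\frac yi\Big)^i(r-i)^{-(j-i)}\leq\beta\Big(\frac{3jy}i\Big)^i,
\]
where we used $(r/(r-i))^{j-i}\leq3^i$. It follows that $b_f\leq\tau$ whenever $i\geq d$. Indeed, for $j\leq\sqrt r$ the first bound is at most $\alpha r^{-d/2}\leq\tau$. For $j>\sqrt r$ we have $d\geq r^{1/4}\geq6jy$, so the second bound is at most $\beta2^{-d}\leq\tau$.

Maclaurin's inequality also gives, for $0\leq i\leq j$,
\begin{equation}\label{layer}
\sum_{f:\,|e\setminus f|=i}a_f\leq j!\binom jir^{-(j-i)}y^i\leq\beta(r^2y)^i.
\end{equation}
We distinguish three cases.

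\smallskip
\noindent{\bf Case 1:} $\alpha\geq\sqrt\beta$.
\smallskip

Only terms with $|e\setminus f|<d$ occur in the first sum of~\eqref{master}. By~\eqref{layer} and~\eqref{beta}, this sum is at most $\beta r^{3d}\leq\sqrt\beta/N\leq\alpha/N$, a contradiction.

\smallskip
\noindent{\bf Case 2:} $\alpha<\sqrt\beta$ and $y\leq r^{-3}$.
\smallskip

By (G4) and~\eqref{layer},
\[
\alpha\leq\sum_{f\in\G'}a_f\leq\beta z+\beta\sum_{i\geq d}(r^2y)^i\leq\beta(1-y)+2\beta(r^2y)^4\leq\beta,
\]
which contradicts the choice of $\alpha$.

\smallskip
\noindent{\bf Case 3:} $\alpha<\sqrt\beta$ and $y>r^{-3}$.
\smallskip

By (G4), the first sum in~\eqref{master} is at most $b_e\leq\beta z\leq pz$. Consider three events for $j$ independent samples from $w$: they are distinct and not all in $e$; they are all in $e$; the first two are equal and the third is outside $e$. These events are disjoint, so $\sum_{f\neq e}a_f\leq1-z-\sigma y$. Moreover $a_e\leq\beta\leq1/N$ and $\sigma y\geq N^{-23/30}$. Now~\eqref{master} and~\eqref{pbound} give
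\[
\alpha\leq p\,(1-N^{-23/30}+1/N)+\alpha N^{-20}<\alpha,
\]
a contradiction.
\end{proof}

Let $S$ now consist of $\ell$ heaviest classes of $e$. By~\eqref{beat}, \eqref{heaviest} and (G3) we have $1<(1+N^{-19})N^jw_{e\setminus S}$. Therefore
\begin{equation}\label{onS}
w_v\geq(1-N^{-19})/N\qquad\text{for all }v\in S.
\end{equation}
By Claim~\ref{spread} all weights are at most $N^{-1/3}$, so $a_f(S,w)\leq\beta(rN^{-1/3})^j\leq\tau$ for every $f$. Thus~\eqref{beat} and (G5) give $\alpha<p\varphi(S)+\alpha N^{-20}$, and hence $\varphi(S)\geq(1-N^{-19})\kappa$.

Let $m$ be the mean of the $L=N-\ell$ weights outside $S$, and put $V=\sum_{v\notin S}(w_v-m)^2$. The average product of two of these weights is $m^2-V/(L(L-1))\leq m^2(1-V)$, as $mL\leq1$. Maclaurin's inequality now yields
\[
1-N^{-19}\leq\varphi(S)/\kappa\leq(Nm)^j(1-V).
\]
By~\eqref{onS} we have $Nm\leq1+\ell N^{-19}/L$, so $(Nm)^j\leq1+N^{-19}$. It follows that $V\leq2N^{-19}$ and $|Nm-1|\leq N^{-19}$. This proves the lemma for $v\notin S$. It also gives $w(S)\leq\ell/N+N^{-19}$, which together with~\eqref{onS} proves it for $v\in S$.
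\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{gap}, it is enough to find a family $\F$ with $\gamma_\ell^+(\F)=\alpha$. Put
\[
\theta=\frac{\Delta-\lfloor\Delta\rfloor+4}{10}\in[2/5,1/2),
\]
and take the sets $T_i(x)$ from Lemma~\ref{tests}. Let $\lambda_f=\theta$ if $f$ is a tuning hyperedge and $\lambda_f=1$ for every other $f\in\G$. By (G1),
\begin{equation}\label{exact}
\sum_{S\subseteq f\in\G}\lambda_f=\Delta\qquad\text{for all }S\in\Ss.
\end{equation}

Define an infinite $r$-graph $\U$ on $[N]\times[0,1)$ as follows. The vertex $(v,x)$ has class $v$ and \emph{label} $x$. The \emph{type} of a vertex set is the set of its classes. An $r$-set is a hyperedge of $\U$ if its type $f$ lies in $\G$, with one restriction. If $f$ is a tuning hyperedge of a set with mark $(c,c',i)$, then the vertices $(c,x)$ and $(c',x')$ of the $r$-set must satisfy $x'\in T_i(x)$. Let $\F$ consist of all finite $r$-graphs that are not isomorphic to a subhypergraph of $\U$. The $\F$-free $r$-graphs are then exactly the copies of finite subhypergraphs of $\U$.

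For the lower bound, take the $n=Nm$ vertices with labels in $\{0,1/m,\dots,(m-1)/m\}$. Each $T_i(x)$ contains at least $\theta m-12$ of these labels. By (G2) and~\eqref{exact}, every covered $\ell$-set has degree at least $(\Delta-120/m)m^j=(\alpha-o(1))n^j/j!$ as $m\to\infty$. Thus $\gamma_\ell^+(\F)\geq\alpha$.

For the upper bound, suppose that some $n$-vertex $\h\subseteq\U$ has $\delta_\ell^+(\h)>\alpha n^j/j!$. Deleting isolated vertices preserves this inequality, so assume that there are none. Let $w_v$ be the proportion of the vertices of $\h$ that have class $v$. Lemma~\ref{rigid} applies with $\G'$ the set of types of hyperedges of $\h$. So the numbers $\xi_v=Nw_v-1$ have sum $0$ and satisfy
\[
\varepsilon:=\max_v|\xi_v|\leq N^{-8}.
\]

The next claim uses the one-vertex-at-a-time exchange from~\cite[Proposition~4]{BLP}.

\begin{claim}\label{exchange}
Let $u$ be a vertex of $\h$ and let $S\subseteq[N]$ be an $\ell$-set containing its class. Then $u$ lies in an $\ell$-set of type $S$ that is covered in $\h$.
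\end{claim}

\begin{proof}
Let $X$ be a covered $\ell$-set and $v$ a class outside its type. Then some hyperedge of $\h$ contains $X$ and a vertex of class $v$. Otherwise, by (G3), the degree of $X$ would be at most
\[
(1-1/N)\Delta\,(1+N^{-8})^j(n/N)^j<\alpha n^j/j!.
\]
So we may exchange any vertex of $X$ for a vertex of class $v$ and obtain another covered set. Start with any covered $\ell$-set containing $u$. Exchange its vertices with classes outside $S$, one at a time, for vertices in the missing classes of $S$.
\end{proof}

Let $D=\max_v\xi_v$, and note that $\varepsilon\leq ND$.

\begin{claim}\label{low}
If $S\in\Ss$ and $\xi(S)\geq D/10$, then $\sum_{S\subseteq f\in\G}\lambda_f\,j!\,w_{f\setminus S}\leq\alpha$.
\end{claim}

\begin{proof}
Choose $f\in\G$ containing $S$ with probability $\lambda_f/\Delta$, which is possible by~\eqref{exact}. By (G3), each $v\notin S$ lies in $f$ with probability $\pi_v=(1\pm N^{-18})j/(N-\ell)$. We also have $\sum_{v\notin S}\xi_v=-\xi(S)\leq-\varepsilon/(10N)$. The sum in the claim, divided by $\alpha$, is
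\[
\mathbb E\prod_{v\in f\setminus S}(1+\xi_v)\leq1+\sum_{v\notin S}\pi_v\xi_v+j^2\varepsilon^2\leq1-\frac\varepsilon{10N^2}+jN^{-18}\varepsilon+j^2N^{-8}\varepsilon\leq1.\qedhere
\]
\end{proof}

Apply (S3) to $\xi$ to obtain classes $c_1$ and $c_2$. For a class $c$, let $\nu_c$ be the uniform measure on the labels of the vertices of $\h$ in that class. Let $\{c,c'\}=\{c_1,c_2\}$, let $i\in[31]$, and let $(c,x)$ be any vertex of $\h$. Choose $S\in\Ss$ with mark $(c,c',i)$ and $\xi(S)\geq D/10$. By Claim~\ref{exchange}, the vertex $(c,x)$ lies in a covered $\ell$-set of type $S$. The degree of this set is at most
\[
n^j\sum_{S\subseteq f\in\G}\lambda'_f\,w_{f\setminus S},
\]
where $\lambda'_f=\nu_{c'}(T_i(x))$ for the ten tuning hyperedges of $S$ and $\lambda_f'=1$ otherwise. This degree exceeds $\alpha n^j/j!$, so Claim~\ref{low} forces $\nu_{c'}(T_i(x))>\theta$.

Thus $\nu_{c_1}$ and $\nu_{c_2}$ contradict Lemma~\ref{tests}. We conclude that $\gamma^+_\ell(\F)=\alpha$.
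\end{proof}

\section{Finite families}\label{finite}

There are only countably many finite families, so Theorem~\ref{main} needs infinite ones. The set of jumps, however, is the same for finite families.

\begin{cor}
Let $\ell\geq3$ and $r\geq\ell+j_0$. The values of $\gamma_\ell^+$ on finite families of $r$-graphs are dense in $[\beta,1]$.
\end{cor}

\begin{proof}
We use the sampling statement established in the proof of~\cite[Proposition~1]{Pi}. Given $\gamma>\varepsilon>0$, the following holds for all large $m$. Every $r$-graph on $n\geq m$ vertices with $\delta_\ell^+\geq(\gamma-\varepsilon/2)\binom{n-\ell}j$ has an $m$-vertex subhypergraph with $\delta_\ell^+>(\gamma-\varepsilon)\binom{m-\ell}j$.

Let $\alpha\in[\beta,1)$ and $0<\varepsilon<(1-\alpha)/2$. By Theorem~\ref{main} there is a family $\F$ with $\gamma_\ell^+(\F)=\alpha$. Take $m$ large enough for the sampling statement with $\gamma=\alpha+2\varepsilon$, and so large that $\mathrm{co^+ex}_\ell(m,\F)\leq(\alpha+\varepsilon)\binom{m-\ell}j$. Let $\F'$ consist of the members of $\F$ with at most $m$ vertices. Every $\F'$-free $r$-graph on $m$ vertices is $\F$-free. Hence $\alpha\leq\gamma_\ell^+(\F')\leq\alpha+2\varepsilon$.
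\end{proof}

\section*{Appendix}

We prove Lemmas~\ref{marks} and~\ref{pattern} using the following form of Chernoff's bound. If $X$ is a sum of independent random variables with values in $[0,t]$ and $\mathbb EX=\mu$, then
\begin{equation}\label{chernoff}
\mathbb P(|X-\mu|\geq s)\leq2\exp\Big(-\frac{s^2}{2t(\mu+s)}\Big).
\end{equation}
An event holds \emph{with high probability} if its probability tends to $1$ as $j\to\infty$, uniformly in $\ell$ and $\alpha$.

\begin{proof}[Proof of Lemma~\ref{marks}]
Identify $[N]$ with $\mathbb Z_{N/8}\times[8]$, and call the sets $\{g\}\times[8]$ \emph{groups}. For each of the $N$ pairs $(g,s)$, call $\{g+1,\dots,g+\ell-3\}\times\{s\}$ a \emph{row}. Rows are empty when $\ell=3$. A \emph{candidate} is an $\ell$-set that contains a row and meets every group at most once. There are at most $N^4$ candidates, and an $r$-set contains at most $r^4$ of them.

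Select each candidate independently with probability $q=r^{-5}$. Give each selected set $S$ an independent uniformly random mark $(c,c',i)$, where $c\in S$, the class $c'\neq c$ is in the group of $c$, and $i\in[31]$. Put $S$ in $\Ss$ if $(S\setminus\{c\})\cup\{c'\}$ is not selected. No candidate contains both $c$ and $c'$, so (S1) holds.

For (S2), fix $A$ and let $f$ be a uniformly random $r$-set containing $A$. For a candidate $S\not\subseteq A$ we have $\mathbb P(S\subseteq f)\leq r/N$, and these probabilities have sum at most $r^4$. Their sum over the selected candidates has mean at most $1/r$. By~\eqref{chernoff} it exceeds $1/2$ with probability at most $2\exp(-N/(16r))$. There are at most $2N^r$ choices of $A$, so (S2) holds with high probability.

For (S3), consider triples $(R,X,Y)$ of the following kind. The set $R$ has size $\ell-2$, contains a row and meets every group at most once. The set $X$ consists of at least $N/100$ possible marks, at most one from each group. The set $Y$ consists of at least $N/100$ classes. No group is used by two of $R$, $X$ and $Y$. There are at most $N^26^N$ such triples.

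For $(c,c',i)\in X$ and $a\in Y$, the set $R\cup\{c,a\}$ lies in $\Ss$ with mark $(c,c',i)$ with probability $q(1-q)/(217\ell)\geq r^{-7}$. These events involve disjoint pairs of candidates, so they are independent. The probability that none occurs is at most $\exp(-r^{-7}N^2/10^4)$. Hence with high probability at least one occurs for every triple. Fix an outcome for which this and (S2) hold.

Let $\xi$ have sum $0$ and largest entry $\xi_h=D$. The values of $\xi$ on the $N$ rows have sum $0$. At most $8r$ rows meet the group of $h$, and each has value at most $rD$. So some row avoiding this group has value at least $-16r^2D/N\geq-D/10$. Adding $h$ to it gives a set $R$ with $\xi(R)\geq9D/10$.

Call a class $v$ \emph{good} if $\xi_v\geq-2D/5$. As $\xi$ has sum $0$, at least $2N/7$ classes are good. So at least $(2/7-1/8)N/7-r\geq N/45$ groups avoid $R$ and contain two good classes. Form $Y$ by taking one good class from each of $\lceil N/100\rceil$ of these groups. In each of the others, of which there are at least $N/100$, fix two good classes $c_1,c_2$.

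Suppose that each of these latter groups has a mark $(c,c',i)$, with $\{c,c'\}=\{c_1,c_2\}$, that belongs to no member of $\Ss$ of the form $R\cup\{c,a\}$ with $a\in Y$. These marks form a set $X$ for which the triple $(R,X,Y)$ contradicts our choice of outcome. So in some group all $62$ marks occur. The corresponding sets $S=R\cup\{c,a\}$ satisfy $\xi(S)\geq9D/10-4D/5=D/10$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pattern}]
Form $\G_0$ by including each $r$-subset of $[N]$ independently, with probability $p_0$ if it contains a member of $\Ss$ and with probability $p$ otherwise. We will obtain $\G$ by deleting hyperedges, so it is enough to check (G5) for $\G_0$.

Given a probability vector $w$, round its entries up to multiples of $N^{-25}$ to obtain $\hat w$. No $a_f$ decreases, and their sum increases by at most $(1+N^{-24})^j-1\leq N^{-23}$. For fixed $A$ and $\hat w$, the sum $\sum_{f\in\G_0}\min\{a_f(A,\hat w),\tau\}$ has mean at most $p\sum_fa_f(A,\hat w)\leq3\alpha$. By~\eqref{chernoff}, it exceeds its mean by $\alpha N^{-20}/2$ with probability at most $2\exp(-N^{10}/32)$. There are at most $2N^r(N^{25}+1)^N$ pairs $(A,\hat w)$, so (G5) holds with high probability.

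For $|A|\in\{\ell,\ell+1\}$, let $\mu_A$ be the expected degree of $A$ in $\G_0$. Then $\mu_A\geq\Delta/N\geq(N/r)^j/N\geq N^{j/2}$. Call a hyperedge containing $A$ \emph{clean for $A$} if every member of $\Ss$ inside it is a subset of $A$. By~\eqref{chernoff} and (S2), with high probability every such $A$ has degree $(1\pm N^{-50})\mu_A$ and at least $\mu_A/3$ clean hyperedges.

Call two $r$-sets $e,f$ \emph{close} if $|e\setminus f|<d$. If $\alpha<\sqrt\beta$, delete every hyperedge of $\G_0$ that is close to another one. This ensures (G4). We show that with high probability each $A$ loses at most $N^{-50}\mu_A$ hyperedges.

In this case $M\leq2r$, so $N\leq r^{32}$. By~\eqref{beta}, the expected number of hyperedges close to a given $r$-set is at most $p(rN)^d\leq N^{-70}$. Hence the probability that some $r$-set is close to $N$ hyperedges is at most $N^{r-70N}$. Next, consider ordered pairs $(f,f')$ of distinct close hyperedges with $A\subseteq f$. Their expected number is at most $N^{-70}\mu_A$. With $t=\lceil N^{-60}\mu_A\rceil\geq N$, the probability that there are $t$ such pairs using $2t$ distinct hyperedges is at most $(N^{-70}\mu_A)^t/t!\leq2^{-t}$. So with high probability, for every $A$, a maximal collection of disjoint pairs uses fewer than $2t$ hyperedges. Each deleted hyperedge containing $A$ is close to one of them. Thus $A$ loses at most $2tN\leq N^{-50}\mu_A$ hyperedges.

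Fix an outcome with all these properties. For $S\in\Ss$ with mark $(c,c',i)$, choose as its tuning hyperedges ten remaining hyperedges that are clean for $S\cup\{c'\}$. By (S1) they contain no other member of $\Ss$. As $\mu_S=(1+N^{-40})\Delta$, the current degree of $S$ lies between $\lfloor\Delta\rfloor+6$ and $(1+2N^{-40})\Delta$. Reduce it to $\lfloor\Delta\rfloor+6$ by deleting hyperedges that are clean for $S$ and are not tuning hyperedges. This does not affect the other members of $\Ss$. Doing so for every $S\in\Ss$ gives $\G$ and proves (G1).

The last step deletes at most $2N^{-36}\Delta$ hyperedges in total. Since $p_0$ and $p$ are both $(1\pm2N^{-20})\Delta/\binom{N-\ell}j$, property (G3) follows. Finally, if an $\ell$-set $S$ is not in $\Ss$, then (S2) gives $\mu_S\geq(1+N^{-20}/2)\Delta$. There are at most $10N^4$ tuning hyperedges, so (G2) holds as well.
\end{proof}

\end{document}
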